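\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of transience and anti-concentration for Rademacher random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Rademacher random walk adds up a fixed sequence of step sizes $(a_n)_{n\ge1}$ with independent, uniformly random signs. Bhattacharya, Crane and Johnston proved that such a walk is transient whenever $a_n=n^{\alpha+o(1)}$ with $\alpha>1/2$. We prove their theorem, with no extra hypothesis, by an induction on the number of steps that rests only on the inequalities $\cosh y\le e^{y^2/2}$ and $1+y\le e^y$. The same induction gives their anti-concentration bound for step sizes between $n^\alpha$ and $n^{\alpha+\delta}$, and improves its exponent to the best possible value.
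\end{abstract}

\section{Introduction}

Let $\epsilon_1,\epsilon_2,\dots$ be independent and uniformly distributed on $\{-1,1\}$. Given deterministic step sizes $a_1,a_2,\ldots\ge0$, we write
\[
X_n=\sum_{k=1}^n\epsilon_ka_k
\qquad\text{and}\qquad
\sigma_n^2=\sum_{k=1}^n a_k^2
\]
for the position and variance of the \emph{Rademacher random walk} at time $n\ge0$. The event $\{|X_n|\to\infty\}$ has probability $0$ or $1$, by Kolmogorov's zero-one law. The walk is \emph{transient} if this probability is $1$, and \emph{weakly recurrent} if it is $0$.

Bhattacharya and Volkov~\cite{BV} gave examples of both behaviours. For instance, $a_n=\log n$ gives a weakly recurrent walk, while $a_n=\lfloor n^\alpha\rfloor$ gives a transient walk for each $\alpha>0$. Bhattacharya, Crane and Johnston~\cite{BCJ} asked when transience is forced by the growth of the step sizes alone, whatever their arithmetic structure. Their main result is the subject of this paper.

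\begin{restatable}[{\cite[Theorem 1]{BCJ}}]{theorem}{transient}\label{thm:transient}
If $\alpha>1/2$, then every Rademacher random walk with step sizes $a_n=n^{\alpha+o(1)}$ is transient.
\end{restatable}

The value $\alpha=1/2$ cannot be included, as shown by the weakly recurrent example in~\cite[Theorem 2]{BCJ}.

The proof in~\cite{BCJ} selects blocks of steps at widely separated scales. It applies the Erd\H{o}s--Littlewood--Offord inequality and Hoeffding's inequality to the blocks, and then combines the estimates across scales. Recently, Volkov~\cite{Volkov} gave an easier proof for smooth monotone step sizes. He takes $a_n=h(n)$, where $h(x)=o(x)$ and, for large $x$, the function $h$ is continuously differentiable with
\begin{equation}\label{eq:volkov}
\frac12<q_1\le\frac{xh'(x)}{h(x)}\le q_2<\infty.
\end{equation}
His argument uses the Lindeberg--Feller theorem, a local limit theorem and estimates for the characteristic function. It finds the exact asymptotics of $\P(|X_n|\le C)$ for these sequences, but does not cover the irregular sequences allowed in Theorem~\ref{thm:transient}.

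We prove Theorem~\ref{thm:transient} in full without blocks, characteristic functions, limit theorems or any earlier anti-concentration inequality. Instead, we observe that averaging a Gaussian bump over one step of the walk gives a function lying below a wider and lower Gaussian bump, and we iterate.

The method also bounds the \emph{concentration function}
\[
Q_1(A)=\sup_{x\in\R}\P(x<A\le x+1)
\]
under much weaker assumptions on the step sizes.

\begin{restatable}{theorem}{anti}\label{thm:anti}
Let $c,C,\alpha>0$ and $\delta\ge0$, and assume that $cn^\alpha\le a_n\le Cn^{\alpha+\delta}$ for all but finitely many $n$. For each $\gamma>0$,
\[
Q_1(X_n)=O\Bigl(n^{-\frac12-\frac{\alpha}{\max(1,2\delta)}+\gamma}\Bigr).
\]
\end{restatable}

This contains the anti-concentration theorem \cite[Theorem 7]{BCJ}, and strengthens it for every $\delta>0$. The exponent matches the lower bounds in~\cite[Proposition 8]{BCJ}, so it is optimal for all $\alpha$ and $\delta$; see Remark~\ref{rem:sharp}. When $\alpha>\max(1/2,\delta)$ and $\gamma$ is small the bound is summable, and the Borel--Cantelli lemma gives the following extension of Theorem~\ref{thm:transient}.

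\begin{corollary}
In the setting of Theorem~\ref{thm:anti}, the walk is transient provided that $\alpha>\max(1/2,\delta)$.
\end{corollary}

Several of the ingredients have a history. Deducing transience from a summable bound on $\P(|X_n|\le C)$ is also the strategy of~\cite{BCJ,Volkov}. The bound on $\cosh$ is the one behind Hoeffding's inequality~\cite{Hoeffding} for random signs. Comparison with functions of the form $t^{-\beta}e^{-\kappa x^2/t}$ is a classical device for parabolic equations, and Hu, Wang and Zheng~\cite{HWZ} use supersolutions of this shape to obtain small-ball estimates in continuous time. For discrete-time martingales, Armstrong and Zeitouni~\cite{AZ} estimate small-ball probabilities by comparison with a nonlinear parabolic equation, and Lee, Peres and Smart~\cite{LPS} prove a Gaussian upper bound. Our contribution is the explicit one-step comparison in Lemma~\ref{lem:step}, which has no error term, and its application to Theorems~\ref{thm:transient} and~\ref{thm:anti}.

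The whole proof of Theorem~\ref{thm:transient} is contained in~\S\ref{S:transience}. In~\S\ref{S:anti} we adapt it to prove Theorem~\ref{thm:anti}.

\section{Transience from a one-step inequality}\label{S:transience}

Given a parameter $\theta\in(0,1)$, define
\[
g_v(x)=\exp\Bigl(-\frac{\theta x^2}{2v}\Bigr)\qquad(v>0,\ x\in\R).
\]
To motivate the next lemma, imagine that $\theta=1$ and that the step $\pm a$ is replaced by a centred Gaussian of variance $a^2$. The conclusion would then hold with equality, by the formula for the convolution of two Gaussian densities. Taking $\theta$ slightly below $1$ leaves enough room for a random sign.

\begin{lemma}\label{lem:step}
Let $v>0$, $a\ge0$ and $w=v+a^2$. If $v\ge\theta w$, then for every $x\in\R$,
\[
\frac{g_v(x+a)+g_v(x-a)}{2}\le\Bigl(\frac vw\Bigr)^{\theta/2}g_w(x).
\]
\end{lemma}

\begin{proof}
Expanding the squares and using $\cosh y\le e^{y^2/2}$, the left-hand side is
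\[
\exp\Bigl(-\frac{\theta(a^2+x^2)}{2v}\Bigr)\cosh\Bigl(\frac{\theta ax}{v}\Bigr)
\le
\exp\Bigl(-\frac{\theta a^2}{2v}\Bigr)
\exp\Bigl(-\frac{\theta x^2}{2v}\Bigl(1-\frac{\theta a^2}{v}\Bigr)\Bigr).
\]
The first factor on the right is at most $(v/w)^{\theta/2}$, since $e^{a^2/v}\ge1+a^2/v=w/v$. The second is at most $g_w(x)$, since $1-\theta a^2/v\ge1-a^2/w=v/w$.
\end{proof}

We recall the statement of the main theorem before proving it.

\transient*

\begin{proof}
Choose $\theta\in(0,1)$ with $\theta(\alpha+1/2)>1$. The terms with $n/2\le k\le n$ show that $\sigma_n^2\ge n^{2\alpha+1+o(1)}$, so $a_n^2\le(1-\theta)\sigma_n^2$ for all but finitely many $n$. Hence, if $v_0>0$ is a large enough constant and $v_n=v_0+\sigma_n^2$, then $a_n^2\le(1-\theta)v_n$ for every $n\ge1$. Equivalently, $v_{n-1}\ge\theta v_n$.

We claim that, for all $n\ge0$ and $x\in\R$,
\begin{equation}\label{eq:main}
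\E\,g_{v_0}(x+X_n)\le\Bigl(\frac{v_0}{v_n}\Bigr)^{\theta/2}g_{v_n}(x).
\end{equation}
For $n=0$ the two sides are equal. For $n\ge1$, condition on $\epsilon_n$, apply the case $n-1$ at the point $x+\epsilon_na_n$, and then use Lemma~\ref{lem:step}:
\[
\E\,g_{v_0}(x+X_n)
\le\Bigl(\frac{v_0}{v_{n-1}}\Bigr)^{\theta/2}\E\,g_{v_{n-1}}(x+\epsilon_na_n)
\le\Bigl(\frac{v_0}{v_n}\Bigr)^{\theta/2}g_{v_n}(x).
\]
This proves~\eqref{eq:main}. Setting $x=0$ gives
\[
\E\,g_{v_0}(X_n)\le(v_0/v_n)^{\theta/2}\le n^{-\theta(\alpha+1/2)+o(1)},
\]
which is summable. Therefore $\sum_n g_{v_0}(X_n)$ is almost surely finite. In particular, almost surely $g_{v_0}(X_n)\to0$, that is, $|X_n|\to\infty$.
\end{proof}

\begin{remark}
The proof shows that the walk is transient whenever $a_n=o(\sigma_n)$ and $\sum_n(1+\sigma_n)^{-\theta}<\infty$ for some $\theta\in(0,1)$. This criterion also contains~\cite[Theorem 1]{Volkov}, and does not need the assumption $h(x)=o(x)$. Indeed, integrating~\eqref{eq:volkov} gives $a_n=\Omega(n^{q_1})$, and $a_k\ge2^{-q_2}a_n$ when $n$ is large and $n/2\le k\le n$. Thus $\sigma_n=\Omega(\sqrt n\,a_n)=\Omega(n^{q_1+1/2})$.
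\end{remark}

\section{Anti-concentration with the optimal exponent}\label{S:anti}

We now prove Theorem~\ref{thm:anti}, whose statement we repeat.

\anti*

When $\delta<1/2$ we still have $a_n=o(\sigma_n)$, and~\eqref{eq:main} already gives the result. For larger $\delta$, a step may be too long for Lemma~\ref{lem:step} to apply. However, $g_v(x)$ is non-decreasing in $v$, so we are free to widen the bump before each step. We take the steps in increasing order and control the widening by a parameter $p$, with $p=2$ corresponding to no widening.

\begin{proof}
Fix $\theta\in(0,1)$ and $p\in(0,2]$ with $p\delta<1$. It is enough to show that
\begin{equation}\label{eq:goal}
Q_1(X_n)=O\bigl(n^{-\theta(1+p\alpha)/2}\bigr),
\end{equation}
because $\theta$ and $p$ can be taken arbitrarily close to $1$ and $2/\max(1,2\delta)$ respectively.

Adding an independent random variable cannot increase $Q_1$, as one sees by conditioning on it. We may therefore discard finitely many initial steps. After renumbering the rest and enlarging $C$, we may assume that the bounds on $a_n$ hold for every $n\ge1$.

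Fix $n$ and list $a_1,\dots,a_n$ in order as $b_1\le\dots\le b_n$, so that $X_n$ has the same law as $\sum_{k=1}^n\epsilon_kb_k$. Each of $a_1,\dots,a_k$ is at most $Ck^{\alpha+\delta}$ and each of $a_k,\dots,a_n$ is at least $ck^\alpha$, so $ck^\alpha\le b_k\le Ck^{\alpha+\delta}$. For a constant $s_0>0$, put $s_k=s_0+b_1^p+\dots+b_k^p$. Then, for $1\le k\le n$,
\begin{equation}\label{eq:s}
b_k^p\le C^pk^{p\alpha+p\delta}
\qquad\text{and}\qquad
s_k\ge s_0+\frac{c^pk^{p\alpha+1}}{p\alpha+1}.
\end{equation}
Since $p\delta<1$, we can choose $s_0$, independently of $n$, so that $b_k^p\le(1-\theta)s_k$ for all these $k$. Equivalently, $s_{k-1}\ge\theta s_k$.

Now set $v_0=c^{2-p}s_0$ and, for $1\le k\le n$,
\[
u_k=b_k^{2-p}s_{k-1},\qquad v_k=b_k^{2-p}s_k=u_k+b_k^2.
\]
We have $v_{k-1}\le u_k$, because $c\le b_1\le\dots\le b_n$ and $p\le2$. We also have $u_k/v_k=s_{k-1}/s_k\ge\theta$. Hence, by Lemma~\ref{lem:step},
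\[
\E\,g_{v_{k-1}}(x+\epsilon_kb_k)
\le\E\,g_{u_k}(x+\epsilon_kb_k)
\le\Bigl(\frac{s_{k-1}}{s_k}\Bigr)^{\theta/2}g_{v_k}(x)
\]
for all $x\in\R$. Induction on $k$, exactly as for~\eqref{eq:main}, yields
\[
\E\,g_{v_0}\Bigl(x+\sum_{i=1}^k\epsilon_ib_i\Bigr)\le\Bigl(\frac{s_0}{s_k}\Bigr)^{\theta/2}g_{v_k}(x).
\]
Take $k=n$. As $g_{v_n}\le1$ everywhere and $g_{v_0}\ge g_{v_0}(1)$ on $[0,1]$, we obtain
\[
\P(x<X_n\le x+1)\le\frac{\E\,g_{v_0}(X_n-x)}{g_{v_0}(1)}\le\frac{(s_0/s_n)^{\theta/2}}{g_{v_0}(1)}
\]
for all $x\in\R$. Neither $s_0$ nor $v_0$ depends on $n$, so~\eqref{eq:goal} follows from~\eqref{eq:s}.
\end{proof}

\begin{remark}\label{rem:sharp}
Under the same hypotheses, \cite[Theorem 7]{BCJ} gives the bound $O(n^{-1/2-\alpha f(\alpha,\delta)+\gamma})$, where, with $\delta_0=(\sqrt{\alpha^2+1}-\alpha)/2<1/2$,
\[
f(\alpha,\delta)=
\begin{cases}
\dfrac{\alpha^2}{(\alpha+\delta)(\alpha+2\delta+2\sqrt{\delta^2+\alpha\delta})}&\text{if }\delta\le\delta_0,\\[3mm]
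\dfrac{\alpha^2}{(\alpha+\delta)(1+2\delta)(\alpha+1/2+\delta)}&\text{if }\delta\ge\delta_0.
\end{cases}
\]
In the first case $f\le1$, with equality only at $\delta=0$, and in the second case $f<1/(1+2\delta)$. So Theorem~\ref{thm:anti} agrees with that bound at $\delta=0$ and is stronger for all $\delta>0$.

The examples in \cite[Proposition 8]{BCJ} rule out any further improvement of the exponent. For $\delta\le1/2$, the sequence $a_n=n^\alpha$ has $Q_1(X_n)=\Omega(n^{-1/2-\alpha})$. For $\delta\ge1/2$, that proposition provides a sequence with $n^\alpha\le a_n\le n^{\alpha+\delta}$ for large $n$ such that $Q_1(X_n)\ge n^{-1/2-\alpha/(2\delta)+o(1)}$ along an infinite sequence of times.
\end{remark}

\end{document}
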